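\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Ssf}{{\mathsf S}}
\newcommand{\Usf}{{\mathsf U}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\FF}{{\mathbb F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Secure Aggregation with Uncoded Groupwise Keys by Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure aggregation, a server must learn the sum of the inputs of the users who stay connected, and nothing more. Wan, Yao, Sun, Ji and Caire studied the two-round problem with $\Ksf$ users, at least $\Usf$ survivors, and mutually independent keys, each held by $\Ssf$ users. They proved that for $\Ssf>\Ksf-\Usf$ the optimal rates of the two rounds are $1$ and $1/\Usf$, just as with arbitrarily correlated keys. Their proof treats three parameter regimes separately and relies on interference alignment and random coefficients. This paper gives a short, self-contained proof of the same theorem. Each user masks its input with the polynomial that interpolates $\Usf$ independent key symbols, and these symbols are placed so that every user can evaluate every mask at its own point. One explicit scheme covers all parameters of the theorem and all finite fields. Its analysis rests on the fact that $\Usf$ values determine a polynomial of degree less than $\Usf$.
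\end{abstract}

\section{Introduction}
\label{sec:intro}
A federated learning server needs the sum of the model updates computed by its users, but should not see the individual updates. Secure aggregation~\cite{bonawitz} provides this by having the users mask their updates with keys shared in advance. The main obstacle is that users may drop out, so the server must be able to remove the masks of a set of users that is unknown when the masks are applied.

Zhao and Sun~\cite{zhaosun} gave an information theoretic model of this task, with two rounds of transmission and at least $\Usf$ survivors among $\Ksf$ users. Allowing arbitrarily correlated keys, they showed that the optimal cost per user and per input symbol is $1$ symbol in the first round and $1/\Usf$ in the second. The \texttt{LightSecAgg} protocol of So et al.~\cite{lightsecagg} has the same cost. In it, each user hands out shares of its mask under a maximum distance separable (MDS) code, and each survivor later reports the sum of the shares that it received from the survivors.

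Wan, Yao, Sun, Ji and Caire~\cite{wan2022} asked whether correlated keys are necessary. They allowed only \emph{uncoded groupwise keys}, that is, independent keys each known to a group of $\Ssf$ users. Their main theorem says that this restriction is free when $\Ssf>\Ksf-\Usf$. The proof reduces the problem to finding a family of vectors that meets three rank conditions, and builds such a family in three separate regimes. The first regime uses random vectors and a lemma from distributed computing~\cite{separable}, and the second is explicit. The third uses a three-step alignment procedure, together with the Schwartz--Zippel lemma and a specially designed block matrix.

Later, Wan, Sun, Ji, Mi and Caire~\cite{wan2023} determined the capacity region for every $\Ssf$, which gives a second proof of the theorem. Their scheme avoids the three regimes, but it again uses interference alignment, and it involves all $\binom{\Ksf}{\Ssf}$ keys. Groupwise keys with colluding users are considered in~\cite{collusion}, and further recent work on the limits of secure aggregation includes~\cite{yi2026,zhu2026}.\footnote{The proofs with which we compare ours are those of~\cite{wan2022} and~\cite{wan2023}. The full texts of~\cite{collusion} and~\cite{zhu2026} were not available to us.}

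\subsection{Main Contributions}
We give a new proof of the main theorem of~\cite{wan2022}, with the following features.
\begin{itemize}
\item The scheme is one explicit construction for all $\Ssf>\Ksf-\Usf$. Its proof has no parameter regimes, no rank computations and no random choice of coefficients.
\item No earlier result on secure aggregation is assumed. In particular, the converse, which~\cite{wan2022} quotes from~\cite{zhaosun}, is proved in a few lines.
\end{itemize}

The ingredients are known. The two rounds of transmission are those of \texttt{LightSecAgg}~\cite{lightsecagg} without collusion, with a Reed--Solomon code. Deriving shares of a random polynomial from independent replicated keys is the idea of pseudorandom secret sharing, due to Gilboa and Ishai~\cite{gilboaishai} and to Cramer, Damg{\aa}rd and Ishai~\cite{cdi}. The placement that we use for one mask is essentially a single block of the covering design construction of Benhamouda et al.~\cite{benhamouda}. Groups of the same shape also occur among those used in the third regime of~\cite{wan2022}.

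Our contribution is to observe that these ingredients fit together. A single block reveals the whole polynomial to $\Ksf-\Usf$ users. This would be a defect in secret sharing, but here it is what allows one of those users to take the polynomial as its mask. Hence the correlated shares of \texttt{LightSecAgg} can be computed locally from uncoded groupwise keys.

\subsection{Paper Organization}
Section~\ref{sec:system} recalls the model, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:scheme} presents the scheme and verifies it. Section~\ref{sec:conclusion} contains closing comments, and the Appendix proves the converse.

\subsection{Notation Convention}
We write $[n]=\{1,\ldots,n\}$, and $\binom{[n]}{s}$ for the family of $s$-element subsets of $[n]$. The field with $\qsf$ elements is $\FF_{\qsf}$. Message lengths are counted in symbols of $\FF_{\qsf}$, and logarithms are to base $\qsf$.

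\section{System Model}
\label{sec:system}
We use the model of~\cite{wan2022}. Fix $\Ksf\geq 2$, $\Usf\in[\Ksf-1]$, $\Ssf\in[\Ksf]$ and a prime power $\qsf$. User $k\in[\Ksf]$ has an input $W_k$ that is uniform on $\FF_{\qsf}^{\Lsf}$, where $\Lsf$ may be taken large. Each group $\Vc\in\binom{[\Ksf]}{\Ssf}$ holds a key $Z_{\Vc}$. The designer chooses the distribution of each key (an unused key is a constant), subject to the requirement that
\begin{equation}
W_1,\ldots,W_{\Ksf} \text{ and all the keys } Z_{\Vc} \text{ are mutually independent.}
\label{eq:independence}
\end{equation}
User $k$ knows $Z_k:=(Z_{\Vc}:k\in\Vc)$. We put $W:=(W_1,\ldots,W_{\Ksf})$, and $\Sigma_{\Ac}:=\sum_{k\in\Ac}W_k$ for $\Ac\subseteq[\Ksf]$.

\emph{First round.} User $k$ sends a function $X_k$ of $(W_k,Z_k)$. We put $X:=(X_1,\ldots,X_{\Ksf})$. The messages that arrive are those of an arbitrary set $\Uc_1\subseteq[\Ksf]$ with $|\Uc_1|\geq\Usf$.

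\emph{Second round.} The server announces $\Uc_1$, and user $j\in\Uc_1$ sends a function $Y_j^{\Uc_1}$ of $(W_j,Z_j,\Uc_1)$. The messages that arrive are those of an arbitrary set $\Uc_2\subseteq\Uc_1$ with $|\Uc_2|\geq\Usf$.

\emph{Decoding.} For all such $\Uc_1$ and $\Uc_2$, the messages that arrive must determine the sum:
\begin{equation}
H\big(\Sigma_{\Uc_1}\,\big|\,(X_k:k\in\Uc_1),(Y_j^{\Uc_1}:j\in\Uc_2)\big)=0.
\label{eq:decodability}
\end{equation}
For all such $\Uc_1$, the messages that were sent, including those of dropped users, must reveal nothing else:
\begin{equation}
I\big(W;\,X,(Y_j^{\Uc_1}:j\in\Uc_1)\,\big|\,\Sigma_{\Uc_1}\big)=0.
\label{eq:security}
\end{equation}

\emph{Objective.} A pair $(\Rsf_1,\Rsf_2)$ is achievable if some scheme satisfies \eqref{eq:independence}--\eqref{eq:security} with first-round messages of length at most $\Rsf_1\Lsf$ and second-round messages of length at most $\Rsf_2\Lsf$. The capacity region $\Rc^{\star}$ is the closure of the set of achievable pairs.

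\emph{A converse bound.} The next lemma is due to Zhao and Sun. The Appendix gives a complete proof.
\begin{lem}[\cite{zhaosun}]
\label{lem:converse}
Every achievable pair has $\Rsf_1\geq1$ and $\Rsf_2\geq1/\Usf$.
\end{lem}

\section{Main Result}
\label{sec:main}
The following is Theorem~1 of~\cite{wan2022}.
\begin{thm}
\label{thm:main}
Let $\Usf\in[\Ksf-1]$ and $\Ksf-\Usf<\Ssf\leq\Ksf$. Over every finite field $\FF_{\qsf}$,
\begin{equation}
\Rc^{\star}=\left\{(\Rsf_1,\Rsf_2):\Rsf_1\geq1,\ \Rsf_2\geq\frac{1}{\Usf}\right\}.
\end{equation}
\end{thm}

By Lemma~\ref{lem:converse}, it suffices to achieve the pair $(1,1/\Usf)$. Section~\ref{sec:scheme} does so whenever $\Lsf=m\Usf$ with $\qsf^m\geq\Ksf$.\footnote{The scheme is decodable and secure for every distribution of the inputs. Any other length $\Lsf$ can therefore be padded with zeros, and the resulting rates tend to $(1,1/\Usf)$ as $\Lsf\to\infty$.}

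The keys of the scheme have total length $\Ksf\Lsf$, and they can be confined to at most $\Usf\lceil\Ksf/(\Ksf-\Usf)\rceil$ groups. This number is $\Oc(\Ksf)$ when $\Usf\leq\Ksf-\Usf+1$ and $\Oc(\Ksf^2)$ in general, the same orders as in~\cite{wan2022}.

\section{Proof of Theorem~\ref{thm:main}: The Interpolation Scheme}
\label{sec:scheme}
The plan is to give user $k$ a uniformly random polynomial $P_k$ as its mask, in such a way that every user $j$ knows the value of $P_k$ at a point assigned to $j$. The following example, which is not needed for the proof, has the parameters used in~\cite{wan2022} to illustrate the hardest regime.

\begin{example}[$(\Ksf,\Usf,\Ssf)=(6,4,3)$]
Let $\qsf=7$ and $\Lsf=4$, and read each input as a polynomial of degree at most $3$. Split the users into the teams $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. The mask $P_1$ is defined by four independent uniform values
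\[
P_1(3),\quad P_1(4),\quad P_1(5),\quad P_1(6),
\]
which are stored, respectively, in the keys
\[
Z_{\{1,2,3\}},\quad Z_{\{1,2,4\}},\quad Z_{\{1,2,5\}},\quad Z_{\{1,2,6\}}.
\]
Users $1$ and $2$ see all four values and can interpolate $P_1$. Each other user $j$ sees $P_1(j)$ directly. The other five masks are built in the same way, each from fresh values and from the team of its owner.

User $k$ first sends $W_k+P_k$. Suppose that user $6$ drops out. Each remaining user $j$ then sends $P_1(j)+\cdots+P_5(j)$. Any four of these values determine $P_1+\cdots+P_5$, and hence $W_1+\cdots+W_5$.
\hfill$\square$
\end{example}

We now give the general scheme.

\emph{Inputs as polynomials.}
Let $\Lsf=m\Usf$ with $\qsf^m\geq\Ksf$, put $\FF:=\FF_{\qsf^m}$, and fix distinct points $\alpha_1,\ldots,\alpha_{\Ksf}\in\FF$. Let $\Pc$ be the set of polynomials over $\FF$ of degree less than $\Usf$. It is a vector space of dimension $\Lsf$ over $\FF_{\qsf}$, so we may identify it linearly with $\FF_{\qsf}^{\Lsf}$ and regard each $W_k$ as an element of $\Pc$. For every set $\Ac$ of $\Usf$ users,
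\begin{equation}
P\mapsto\big(P(\alpha_j):j\in\Ac\big)\ \text{ is a bijection from $\Pc$ to $\FF^{\Usf}$.}
\label{eq:interpolation}
\end{equation}
Indeed, a nonzero element of $\Pc$ has fewer than $\Usf$ roots, so this linear map is injective, and $|\Pc|=|\FF|^{\Usf}$.

\emph{Key sharing.}
For each user $k$, fix a \emph{team} $\Tc_k$ of $\Ksf-\Usf$ users that contains $k$. This is possible because $\Usf<\Ksf$. For each of the $\Usf$ users $i\notin\Tc_k$, fix a group $\Vc_{k,i}$ of $\Ssf$ users that contains $\Tc_k\cup\{i\}$. This is possible because $\Ssf>\Ksf-\Usf$.

Draw $\Ksf\Usf$ elements $N_{k,i}$, for $k\in[\Ksf]$ and $i\notin\Tc_k$, uniformly from $\FF$, independently of each other and of the inputs. Set
\begin{equation}
Z_{\Vc}:=\big(N_{k,i}:\Vc_{k,i}=\Vc\big).
\end{equation}
Each $N_{k,i}$ belongs to exactly one key, so \eqref{eq:independence} holds. Using \eqref{eq:interpolation}, define the mask $P_k\in\Pc$ by
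\begin{equation}
P_k(\alpha_i)=N_{k,i}\quad\text{for all } i\notin\Tc_k.
\end{equation}

\emph{Transmissions.}
In the two rounds, the users send
\begin{equation}
X_k=W_k+P_k
\qquad\text{and}\qquad
Y_j^{\Uc_1}=\sum_{k\in\Uc_1}P_k(\alpha_j).
\label{eq:messages}
\end{equation}
These are an element of $\Pc$ and an element of $\FF$, so their lengths are $\Lsf$ and $m=\Lsf/\Usf$.

\emph{Encodability.}
A user in $\Tc_k$ holds all the $N_{k,i}$ and therefore knows $P_k$. A user $j\notin\Tc_k$ holds $N_{k,j}=P_k(\alpha_j)$. Thus user $k$ knows $P_k$, and every user $j$ knows $P_k(\alpha_j)$ for all $k$. This is all that \eqref{eq:messages} requires.

\emph{Decodability.}
The second-round messages are the values $Y_j^{\Uc_1}=F(\alpha_j)$ of the polynomial
\begin{equation}
F:=\sum_{k\in\Uc_1}P_k=\sum_{k\in\Uc_1}X_k-\Sigma_{\Uc_1}\ \in\Pc.
\label{eq:F}
\end{equation}
The server receives at least $\Usf$ of these values. It obtains $F$ by \eqref{eq:interpolation}, and then $\Sigma_{\Uc_1}$ by \eqref{eq:F}. This proves \eqref{eq:decodability}.

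\emph{Security.}
By \eqref{eq:interpolation}, the tuple $(P_1,\ldots,P_{\Ksf})$ is uniform on $\Pc^{\Ksf}$ and independent of $W$. Hence $X$ is independent of $W$. By \eqref{eq:F}, all second-round messages are functions of $(X,\Sigma_{\Uc_1})$. Since $\Sigma_{\Uc_1}$ is a function of $W$, we obtain
\begin{equation}
I\big(W;\,X,(Y_j^{\Uc_1}:j\in\Uc_1)\,\big|\,\Sigma_{\Uc_1}\big)
=I(W;X\mid\Sigma_{\Uc_1})\leq I(W;X)=0.
\end{equation}
This proves \eqref{eq:security}. The pair $(1,1/\Usf)$ is therefore achievable, and Theorem~\ref{thm:main} follows.
\hfill$\blacksquare$

To obtain the number of groups stated in Section~\ref{sec:main}, take the teams from a cover of $[\Ksf]$ by $\lceil\Ksf/(\Ksf-\Usf)\rceil$ sets of size $\Ksf-\Usf$, and let $\Vc_{k,i}$ depend only on $(\Tc_k,i)$. Each team then uses at most $\Usf$ groups.

\section{Conclusions}
\label{sec:conclusion}
We proved the capacity theorem of~\cite{wan2022} by interpolating each mask from $\Usf$ independent key symbols. The simplification comes from the order of the choices. In~\cite{wan2022}, the coefficients of the keys are chosen first. One must then show that the keys unknown to each user can be cancelled, and that the resulting second-round messages form an MDS code. Here the code is fixed first, and the key symbols are $\Usf$ of its coordinates, so both properties hold by construction.

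The argument is confined to the setting of Theorem~\ref{thm:main}. It does not address collusion, since every member of $\Tc_k$ knows the mask of user $k$. Nor does it address the range $\Ssf\leq\Ksf-\Usf$, whose capacity region is given in~\cite{wan2023}.

\appendices
\section{Proof of Lemma~\ref{lem:converse}}
Consider any scheme with rates $(\Rsf_1,\Rsf_2)$. Put $A:=\Sigma_{[\Usf+1]}$ and $B:=\Sigma_{[\Usf]}$. Since $A=B+W_{\Usf+1}$, the sum $A$ is uniform and independent of
\[
\Omega:=\big(W_1,\ldots,W_{\Usf},\ \text{all the keys}\big),
\]
and in particular of $B$. By \eqref{eq:decodability} with $\Uc_1=[\Usf+1]$ and $\Uc_2=[\Usf]$, the sum $A$ is a function of $X_1,\ldots,X_{\Usf+1}$ and $Y:=(Y_j^{[\Usf+1]}:j\in[\Usf])$.

\emph{First round.} All of these messages except $X_{\Usf+1}$ are functions of $\Omega$. Hence
\begin{equation}
\Lsf=H(A\mid\Omega)\leq H(X_{\Usf+1})\leq\Rsf_1\Lsf.
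\end{equation}

\emph{Second round.} Since $A$ is a function of $W$, constraint \eqref{eq:security} with $\Uc_1=[\Usf]$ gives $I(A;X\mid B)=0$. Thus $I(A;X)\leq I(A;B)+I(A;X\mid B)=0$, and
\begin{equation}
\Lsf=H(A\mid X)\leq H(Y)\leq\Usf\,\Rsf_2\Lsf.
\end{equation}
Dividing both inequalities by $\Lsf$ proves the lemma.
\hfill$\blacksquare$

\begin{thebibliography}{12}

\bibitem{bonawitz}
K.~Bonawitz, V.~Ivanov, B.~Kreuter, A.~Marcedone, H.~B. McMahan, S.~Patel, D.~Ramage, A.~Segal, and K.~Seth, ``Practical secure aggregation for privacy-preserving machine learning,'' in \emph{Proc. ACM CCS}, 2017, pp. 1175--1191.

\bibitem{zhaosun}
Y.~Zhao and H.~Sun, ``Information theoretic secure aggregation with user dropouts,'' \emph{IEEE Trans. Inf. Theory}, 2022; arXiv:2101.07750.

\bibitem{lightsecagg}
J.~So, C.~He, C.-S. Yang, S.~Li, Q.~Yu, R.~E. Ali, B.~G\"uler, and S.~Avestimehr, ``LightSecAgg: A lightweight and versatile design for secure aggregation in federated learning,'' in \emph{Proc. MLSys}, 2022; arXiv:2109.14236.

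\bibitem{wan2022}
K.~Wan, X.~Yao, H.~Sun, M.~Ji, and G.~Caire, ``On the information theoretic secure aggregation with uncoded groupwise keys,'' arXiv:2204.11364, 2022; \emph{IEEE Trans. Inf. Theory}, 2024.

\bibitem{separable}
K.~Wan, H.~Sun, M.~Ji, and G.~Caire, ``Distributed linearly separable computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, pp. 1259--1278, 2022.

\bibitem{wan2023}
K.~Wan, H.~Sun, M.~Ji, T.~Mi, and G.~Caire, ``The capacity region of information theoretic secure aggregation with uncoded groupwise keys,'' arXiv:2310.09889, 2023; \emph{IEEE Trans. Inf. Theory}, 2024.

\bibitem{collusion}
Z.~Zhang, J.~Liu, K.~Wan, H.~Sun, M.~Ji, and G.~Caire, ``On secure aggregation with uncoded groupwise keys against user dropouts and user collusion,'' \emph{IEEE Trans. Inf. Theory}, 2025.

\bibitem{yi2026}
L.~Yi, J.~Zhu, K.~Wan, and X.~Tang, ``The capacity of information-theoretic secure aggregation in federated learning,'' arXiv:2606.07277, 2026.

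\bibitem{zhu2026}
J.~Zhu, K.~Wan, and G.~Caire, ``Fundamental limits of information-theoretic secure aggregation with user dropouts in federated learning,'' arXiv:2610.25743, 2026.

\bibitem{gilboaishai}
N.~Gilboa and Y.~Ishai, ``Compressing cryptographic resources,'' in \emph{Proc. CRYPTO}, 1999.

\bibitem{cdi}
R.~Cramer, I.~Damg{\aa}rd, and Y.~Ishai, ``Share conversion, pseudorandom secret-sharing and applications to secure computation,'' in \emph{Proc. Theory of Cryptography Conference}, 2005.

\bibitem{benhamouda}
F.~Benhamouda, E.~Boyle, N.~Gilboa, S.~Halevi, Y.~Ishai, and A.~Nof, ``Generalized pseudorandom secret sharing and efficient straggler-resilient secure computation,'' in \emph{Proc. Theory of Cryptography Conference}, 2021; IACR ePrint 2021/1223.

\end{thebibliography}

\end{document}
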